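\documentclass{amsart}
\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{introPic}{Theorem~\ref{thm:pic}}
\newtheorem*{introDual}{Theorem~\ref{thm:dual}}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathcal{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\W}{\mathbb{W}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Sp}{Sp}

\title{Invertible modules over Real Morava $E$-theories: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Heard, Li, and Shi that, at the prime
$2$, the Picard group of $E_n^{hC_2}$ is cyclic of order $2^{n+2}$. The identity
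$d_r\circ d_r=0$ in the homotopy fixed point spectral sequence of a single
module takes the place of Galois descent and the Picard spectral sequence. We
also give a direct proof of their formula for the Gross--Hopkins dual.
\end{abstract}
\maketitle

\section{Introduction}

Fix a height $n\ge1$, and write $E_n$ for the Lubin--Tate spectrum of the Honda
formal group over $\F_{2^n}$, so that
\[
\pi_*E_n\cong\W(\F_{2^n})[\![u_1,\ldots,u_{n-1}]\!][u^{\pm1}],
\qquad |u_i|=0,\quad |u|=2.
\]
The formal inverse makes $C_2$ act on $E_n$ through $E_\infty$-ring maps
\cite{GH}. At height one, $E_1^{hC_2}$ is the $2$-completion of $KO$. The Picard
group of $KO$ is $\Z/8$; this is a result of Hopkins, and a proof by descent, due
to Gepner and Lawson, appears in \cite[Sec.~7.1]{MS}.

Hahn and Shi \cite{HS} determined the homotopy fixed point spectral sequence of
$E_n$ at every height. Starting from their calculation, Heard, Li, and Shi
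\cite{HLS} proved the following two theorems. The purpose of this paper is to
give simpler proofs.

\begin{introPic}
For every $n\ge1$, the group $\Pic(E_n^{hC_2})$ is cyclic of order $2^{n+2}$,
with generator $\Sigma E_n^{hC_2}$.
\end{introPic}

\begin{introDual}
Let $I$ denote Gross--Hopkins duality. There is a $C_2$-equivariant equivalence
$IE_n\simeq\Sigma^{n+4}E_n$, and $I(E_n^{hC_2})\simeq\Sigma^{n+4}E_n^{hC_2}$.
\end{introDual}

The proof of the first theorem in \cite{HLS} is by counting. Galois descent
produces a spectral sequence for the Picard spectrum. Most of the relevant
differentials are imported, by a case analysis, through the comparison theorem of
Mathew and Stojanoska \cite[5.2.4]{MS}, and the remaining $n$ are computed from
their universal formula \cite[Thm.~6.1.1]{MS}. The resulting upper bound agrees
with the period. Our proof uses none of these steps. It keeps two inputs of
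\cite{HLS}: the Hahn--Shi calculation for the ring $E_n$ itself, and the
non-equivariant group $\Pic(E_n)$, computed by Baker and Richter \cite{BR}.

\subsection*{Outline of proof}
If $M$ is an invertible $E_n^{hC_2}$-module, then the homotopy of its base change
to $E_n$ is free on one generator $e$. We want to choose $e$ to be a permanent
cycle. Suppose that $e$ supports a nonzero $d_r$. The shape of the $r$-th page
forces $d_re=ye'$, where $e'$ is \emph{another generator} and $y$ is a cycle
that acts injectively in filtration $r$. Then
\[
0=d_rd_re=y\,d_re',
\]
so $e'$ survives at least one page longer than $e$. After finitely many such
replacements we have a permanent cycle, and $M$ is a suspension.

Recognizing a suspension by means of a surviving generator is a standard device;
see \cite[Lem.~4.7]{BBS}, \cite{Bob}, and \cite[Sec.~3]{BBGHPS}. Kitchloo, Lorman,
and Wilson \cite[Sec.~6]{KLW} similarly improve Thom classes one page at a time.
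The step that we believe to be new is that the differential of $e$ itself
supplies the better generator.

For the second theorem we show that one homotopy group vanishes, and that this
group contains the obstruction to making a generator equivariant. Both ideas
occur in \cite[Sec.~4]{HLS}, where the first rests on lemmas of Greenlees
\cite{Gre} and Meier, and the second follows Heard and Stojanoska \cite{HSt}. We
only observe that they can be joined directly. One then needs neither the Picard
group and the classification of gaps in $\pi_*E_n^{hC_2}$ used in the first proof
in \cite{HLS}, nor the geometric boundary theorem used in the second.

\section{Background}

\subsection{Lubin--Tate spectra and their modules}
We abbreviate $E=E_n$, $R=E^{hC_2}$, and $A=\pi_0E$. The generator $\tau$ of $C_2$
fixes $A$ and sends $u$ to $-u$. Put $u_0=2$, $u_n=1$, and
\[
A_k=A/(u_0,\ldots,u_{k-1}),\qquad 1\le k\le n+1.
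\]
For $k\le n$, the ring $A_k=\F_{2^n}[\![u_k,\ldots,u_{n-1}]\!]$ is an integral
domain of characteristic $2$ in which $u_k\ne0$, while $A_{n+1}=0$.

\begin{thm}[Baker--Richter {\cite[Thm.~8.8]{BR}}]\label{thm:br}
Every invertible $E$-module is equivalent to $E$ or to $\Sigma E$.
\end{thm}

\subsection{\texorpdfstring{$C_2$}{C2}-equivariant homotopy}\label{sec:equiv}
An \emph{equivariant $E$-module} is a module over $E$ in $\Fun(BC_2,\Sp)$.
Equivalences of these are detected on underlying spectra. If $N$ is an
equivariant $E$-module, then $N^{hC_2}$ is an $R$-module, and $\pi_mN^{hC_2}$ is
the group of homotopy classes of equivariant $E$-module maps $\Sigma^mE\to N$.

The homotopy fixed point spectral sequence
\[
\E_2^{s,t}(N)=H^s(C_2,\pi_tN)\Longrightarrow\pi_{t-s}N^{hC_2}
\]
is a module over the one for $E$, and its differentials satisfy the Leibniz rule.
We suppress $t$, writing $\E_r^s(N)$ for the graded group in filtration $s$, and
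we put $\E_r^s=\E_r^s(E)$. No differential enters filtration $0$, so $\E_r^0(N)$
is a subgroup of $\pi_*N$; its elements are said to \emph{survive to page $r$}.
The spectral sequence converges conditionally. If it collapses at a finite page,
then it converges strongly \cite[Thm.~7.1]{Boa}, and in particular every permanent
cycle in filtration $0$ lifts to $\pi_*N^{hC_2}$.

As usual, $\sigma$ is the sign representation and $a_\sigma\colon S^0\to S^\sigma$
is the inclusion.

\subsection{Gross--Hopkins duality}\label{sec:gh}
This subsection is used only in Section~\ref{sec:dual}. Let $M_n$ be the fiber of
$L_n\to L_{n-1}$. Both localizations are smashing, so $M_n$ preserves colimits and
module structures. By definition $IX=F(M_nX,I_{\Q/\Z})$, where the
Brown--Comenetz spectrum satisfies
$\pi_jF(Y,I_{\Q/\Z})=\Hom(\pi_{-j}Y,\Q/\Z)$.

Every $E$-module $X$ is $L_n$-local, and $L_{n-1}X$ is its localization away from
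the maximal ideal $\mathfrak m=(u_0,\ldots,u_{n-1})$ \cite[Sec.~6]{GM}. Thus
$M_nX\simeq0$ if one of $u_0,\ldots,u_{n-1}$ acts invertibly on $X$, and
$M_nX\to X$ is an equivalence if each element of $\pi_*X$ is killed by a power of
$\mathfrak m$.

\section{The Picard group of \texorpdfstring{$E_n^{hC_2}$}{EnhC2}}

\subsection{The homotopy fixed point spectral sequence for \texorpdfstring{$E_n$}{En}}
We quote \cite[Thms.~1.2 and~1.9]{HS} in the following form.

\begin{thm}[Hahn--Shi]\label{thm:hs}\leavevmode
\begin{enumerate}
\item We have $\E_2=A[u^{\pm2},\alpha]/(2\alpha)$ with $\alpha\in\E_2^{1,2}$. The
class $\alpha$ and the elements of $A$ are permanent cycles. For $1\le k\le n$,
the class $u^{2^k}$ survives to page $2^{k+1}-1$, and
\[
d_{2^{k+1}-1}(u^{2^k})=u_k\alpha^{2^{k+1}-1}.
\]
\item The map $\pi_0R\to A$ is an isomorphism, $\pi_{-1}R=0$, and $u$ underlies
an equivariant map $\bar u\colon S^{1+\sigma}\to E$.
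\end{enumerate}
\end{thm}

Part (1) is the integer-graded part of their $RO(C_2)$-graded statement, with
$u^2=u_{2\sigma}\bar u^2$ and $\alpha=a_\sigma\bar u$. Part (2) is contained in
their theorem that $E$ is strongly even, and is needed only in
Section~\ref{sec:dual}. We first read off the pages in high filtration.

\begin{lem}\label{lem:pages}
Let $2\le r\le2^{n+1}$, and define $k$ by $2^k\le r<2^{k+1}$. For $s\ge r-1$, the
group $\E_r^s$ is the free $A_k[u^{\pm2^k}]$-module on $\alpha^s$. In particular,
$\E^s_{2^{n+1}}=0$ for $s\ge2^{n+1}-1$.
\end{lem}

\begin{proof}
The case $r=2$ is in Theorem~\ref{thm:hs}. Assume the statement for some
$r<2^{n+1}$, and put $v=u^{2^k}$. We have $d_rv=c\alpha^r$, where $c=u_k$ if
$r=2^{k+1}-1$ and $c=0$ otherwise. Hence
\begin{equation}\label{eq:leibniz}
d_r(av^j\alpha^s)=jac\,v^{j-1}\alpha^{s+r}\qquad(a\in A,\ j\in\Z,\ s\ge0).
\end{equation}
Let $s\ge r$. By \eqref{eq:leibniz}, the elements of $cA_k[v^{\pm2}]\alpha^s$ are
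boundaries. There are no other boundaries in $\E_r^s$. Indeed, if
$x\in\E_r^{s-r}$, then the inductive hypothesis applies to $\alpha^rx$, so
$\alpha^rd_rx=d_r(\alpha^rx)$ lies in $cA_k[v^{\pm2}]\alpha^{s+r}$; and
$\alpha^r\colon\E_r^s\to\E_r^{s+r}$ is bijective.

If $c=0$, it follows that $\E_{r+1}^s=\E_r^s$. If $c=u_k$, then $r+1=2^{k+1}$.
Since $A_k$ is a domain, the cycles are $A_k[v^{\pm2}]\alpha^s$, and so
$\E_{r+1}^s=A_{k+1}[v^{\pm2}]\alpha^s$.
\end{proof}

\subsection{The spectral sequence of an invertible module}
Let $N$ be an equivariant $E$-module for which $\pi_*N$ is free of rank one over
$\pi_*E$. By a \emph{generator} we mean a homogeneous basis element of $\pi_*N$.

\begin{lem}\label{lem:generator}
Suppose that a generator $e\in\pi_mN$ survives to page $r\ge2$. Then $x\mapsto xe$
is an isomorphism $\E_r^s\to\E_r^s(N)$ for all $s$. If $r=2^{n+1}$, then
$N\simeq\Sigma^mE$ as equivariant $E$-modules.
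\end{lem}

\begin{proof}
Since $e$ is invariant, $x\mapsto xe$ is an isomorphism of $C_2$-modules
$\pi_*E\to\pi_{*+m}N$, and hence an isomorphism on page $2$. It commutes with $d_i$
for $i<r$, so it is an isomorphism on page $r$. If $r=2^{n+1}$, then by
Lemma~\ref{lem:pages} all the remaining differentials have zero target. Thus $e$
lifts to an equivariant $E$-module map $\Sigma^mE\to N$, which is an equivalence
because $e$ is a generator.
\end{proof}

The next proposition is the main step.

\begin{prop}\label{prop:main}
There is an equivalence of equivariant $E$-modules $N\simeq\Sigma^mE$ for some
integer $m$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:generator}, it suffices to show by induction on $r$, for
$2\le r\le2^{n+1}$, that some generator survives to page $r$.

Take any generator $e$ and write $\tau e=be$ with $b\in A$. Then $b^2=1$, so
$b=\pm1$ because $A$ is a domain. Therefore $e$ or $ue$ is invariant. This is the
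case $r=2$.

Now let the generator $e$ survive to page $r<2^{n+1}$, and let
$2^k\le r<2^{k+1}$. By Lemmas~\ref{lem:pages} and~\ref{lem:generator},
\begin{equation}\label{eq:module}
\E_r^s(N)=A_k[u^{\pm2^k}]\,\alpha^se\qquad(s\ge r)
\end{equation}
is free of rank one over $A_k[u^{\pm2^k}]$. If $d_re=0$, we keep $e$. Otherwise,
since $d_re$ is homogeneous, there are $j\in\Z$ and $a\in A$, with $a\ne0$ in
$A_k$, such that
\[
d_re=a\alpha^re',\qquad\text{where }e'=u^{2^kj}e.
\]
The class $e'$ is again a generator that survives to page $r$. As $a\alpha^r$ is a
cycle,
\[
0=d_rd_re=a\alpha^r\,d_re'.
\]
Because $A_k$ is a domain, \eqref{eq:module} shows that multiplication by
$a\alpha^r$ is injective on $\E_r^r(N)$. So $d_re'=0$, and $e'$ survives to page
$r+1$.
\end{proof}

\begin{thm}\label{thm:pic}
For every $n\ge1$, the group $\Pic(E_n^{hC_2})$ is cyclic of order $2^{n+2}$,
with generator $\Sigma E_n^{hC_2}$.
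\end{thm}

\begin{proof}
For an $R$-module $M$, let $C_2$ act on $E\otimes_RM$ through $E$. The natural map
of $R$-modules $M\to(E\otimes_RM)^{hC_2}$ is an equivalence for $M=R$, and hence
for every compact $M$. Suppose that $M$ is invertible. Then $M$ is compact and
$E\otimes_RM$ is an invertible $E$-module. Theorem~\ref{thm:br} and
Proposition~\ref{prop:main} therefore give
\[
M\simeq(E\otimes_RM)^{hC_2}\simeq(\Sigma^mE)^{hC_2}\simeq\Sigma^mR
\]
for some $m$. Thus $\Sigma R$ generates $\Pic(R)$.

It remains to find its order. By \eqref{eq:leibniz}, $u^{2^{n+1}}$ survives to
page $2^{n+1}$, so Lemma~\ref{lem:generator} with $N=E$ gives
$\Sigma^{2^{n+2}}R\simeq R$. Conversely, if $\Sigma^mR\simeq R$ as $R$-modules,
then $\pi_*R$ has a unit of degree $m$. Its image in $\pi_*E$ is $au^j$ with
$a\in A^\times$ and $m=2j$, so $u^j$ is a permanent cycle. Invariance forces $j$ to
be even. If $j$ were an odd multiple of $2^k$ with $1\le k\le n$, then
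$d_{2^{k+1}-1}(u^j)$ would be nonzero by \eqref{eq:leibniz} and
Lemma~\ref{lem:pages}. Hence $2^{n+1}$ divides $j$, and $2^{n+2}$ divides $m$.
\end{proof}

\begin{rem}
If we write $d_re=xe$, then $d_rd_re=0$ becomes $d_rx+x^2=0$. The left side is the
expression in the universal formula of Mathew and Stojanoska, whose zeros are
counted in \cite[Sec.~3.2]{HLS}. Here the equation is just the Leibniz rule, and
changing the generator makes it unnecessary to solve it.
\end{rem}

\section{The Gross--Hopkins dual of \texorpdfstring{$E_n^{hC_2}$}{EnhC2}}\label{sec:dual}

\subsection{Two consequences of periodicity}
Let $X$ be an equivariant $E$-module. Multiplication by $\bar u$ is an equivalence
$S^{1+\sigma}\otimes X\to X$. This has two well-known consequences.

\begin{lem}\label{lem:periodicity}
The norm $X_{hC_2}\to X^{hC_2}$ is an equivalence, and for every $j$ there is an
exact sequence
\begin{equation}\label{eq:wood}
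\pi_jX^{hC_2}\longrightarrow\pi_jX\longrightarrow\pi_{j-2}X^{hC_2}
\longrightarrow\pi_{j-1}X^{hC_2}
\end{equation}
whose first map is the forgetful one.
\end{lem}

\begin{proof}
The element $a_\sigma\bar u\in\pi_1R$ has positive filtration, so it is nilpotent
by Lemma~\ref{lem:pages}. It becomes a unit in $\pi_*E^{tC_2}$, since $\bar u$ is
invertible and the Tate construction inverts $a_\sigma$. Hence the ring $E^{tC_2}$
is zero, and so is its module $X^{tC_2}$. This proves the first claim.

Next, map the cofiber sequence $C_{2+}\to S^0\to S^\sigma$ into $X$ and take
homotopy fixed points. Since $S^{-\sigma}\otimes X\simeq\Sigma X$, we obtain a
fiber sequence $\Sigma X^{hC_2}\to X^{hC_2}\to X$, which gives \eqref{eq:wood}.
\end{proof}

\subsection{The calculation of the dual}
By Theorem~\ref{thm:hs}(2) we may regard the $u_k$ as elements of $\pi_0R$, so
they act on every equivariant $E$-module. Starting from $X_0=E$, define
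equivariant $E$-modules by the cofiber sequences
\begin{equation}\label{eq:cofiber}
X_k\longrightarrow X_k[u_k^{-1}]\longrightarrow X_{k+1},\qquad0\le k<n.
\end{equation}
The sequence $u_0,\ldots,u_{n-1}$ is regular, so
$\pi_*X_k=A/(u_0^\infty,\ldots,u_{k-1}^\infty)[u^{\pm1}]$. In particular, these
groups are concentrated in even degrees.

\begin{lem}\label{lem:vanishing}
We have $\pi_{-2}X_k^{hC_2}=0$ for $0\le k\le n$.
\end{lem}

\begin{proof}
For $k=0$, use \eqref{eq:wood} with $j=0$: the first map is onto and the last
group is zero by Theorem~\ref{thm:hs}(2). Assume the claim for some $k<n$. Since
$\pi_{-1}X_k=0$, the sequence \eqref{eq:wood} with $j=-1$ gives
$\pi_{-3}X_k^{hC_2}=0$. By Lemma~\ref{lem:periodicity}, homotopy fixed points
preserve colimits of equivariant $E$-modules, so we also have
$\pi_{-2}(X_k[u_k^{-1}])^{hC_2}=0$. The claim for $k+1$ now follows from
\eqref{eq:cofiber}.
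\end{proof}

\begin{thm}\label{thm:dual}
There is a $C_2$-equivariant equivalence $IE_n\simeq\Sigma^{n+4}E_n$, and
$I(E_n^{hC_2})\simeq\Sigma^{n+4}E_n^{hC_2}$.
\end{thm}

\begin{proof}
By Section~\ref{sec:gh}, the functor $M_n$ kills the middle terms of
\eqref{eq:cofiber}, and $M_nX_n\simeq X_n$. Thus $M_nE\simeq\Sigma^{-n}X_n$ and
$IE\simeq\Sigma^nN$ as equivariant $E$-modules, where $N=F(X_n,I_{\Q/\Z})$.

Write $\W=\W(\F_{2^n})$. The group $\pi_0X_n$ is a direct sum of copies of
$\W[1/2]/\W$, indexed by the monomials in $u_1,\ldots,u_{n-1}$ with all exponents
negative. Pair $a\in A$ with $x\in\pi_0X_n$ by taking the coefficient of
$(u_1\cdots u_{n-1})^{-1}$ in $ax$ and applying the trace to
$\Q_2/\Z_2\subset\Q/\Z$. The trace form of $\W$ over $\Z_2$ is perfect, so this
pairing gives an isomorphism of $A$-modules $A\cong\Hom(\pi_0X_n,\Q/\Z)=\pi_0N$.
Hence $\pi_*N$ is free of rank one over $\pi_*E$, and we may choose a generator
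$e\in\pi_4N$.

Lemmas~\ref{lem:periodicity} and~\ref{lem:vanishing} give
\[
\pi_2N^{hC_2}\cong\Hom\bigl(\pi_{-2}(X_n)_{hC_2},\Q/\Z\bigr)=0.
\]
By \eqref{eq:wood} with $j=4$, the class $e$ lifts to $\pi_4N^{hC_2}$. The lift is
an equivariant equivalence $\Sigma^4E\to N$, and so $IE\simeq\Sigma^{n+4}E$.
Finally, since $M_n$ preserves colimits,
\[
I(E^{hC_2})\simeq I(E_{hC_2})\simeq(IE)^{hC_2}\simeq\Sigma^{n+4}E^{hC_2}.\qedhere
\]
\end{proof}

\begin{thebibliography}{BBGHPS}

\bibitem[BR]{BR} A.~Baker and B.~Richter, \emph{Invertible modules for commutative
$\mathbb S$-algebras with residue fields}, Manuscripta Math. 118 (2005), 99--119;
arXiv:math/0405525.

\bibitem[BBS]{BBS} T.~Barthel, A.~Beaudry, and V.~Stojanoska, \emph{Gross--Hopkins
duals of higher real $K$-theory spectra}, Trans. Amer. Math. Soc. 372 (2019);
arXiv:1705.07036.

\bibitem[BBGHPS]{BBGHPS} A.~Beaudry, I.~Bobkova, P.~G. Goerss, H.-W. Henn,
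V.-C. Pham, and V.~Stojanoska, \emph{The exotic $K(2)$-local Picard group at the
prime $2$}, arXiv:2212.07858.

\bibitem[Boa]{Boa} J.~M. Boardman, \emph{Conditionally convergent spectral
sequences}, Contemp. Math. 239 (1999), 49--84.

\bibitem[Bob]{Bob} I.~Bobkova, \emph{Spanier--Whitehead duality in the
$K(2)$-local category at $p=2$}, arXiv:1809.08226.

\bibitem[GH]{GH} P.~G. Goerss and M.~J. Hopkins, \emph{Moduli spaces of
commutative ring spectra}, London Math. Soc. Lecture Note Ser. 315 (2004),
151--200.

\bibitem[Gre]{Gre} J.~P.~C. Greenlees, \emph{Four approaches to cohomology
theories with reality}, Contemp. Math. 708 (2018).

\bibitem[GM]{GM} J.~P.~C. Greenlees and J.~P. May, \emph{Completions in algebra
and topology}, Handbook of algebraic topology, North-Holland, 1995, 255--276.

\bibitem[HS]{HS} J.~Hahn and X.~D. Shi, \emph{Real orientations of Lubin--Tate
spectra}, Invent. Math. 221 (2020), 731--776. Numbering as in arXiv:1707.03413.

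\bibitem[HLS]{HLS} D.~Heard, G.~Li, and X.~D. Shi, \emph{Picard groups and duality
for Real Morava $E$-theories}, Algebr. Geom. Topol. 21 (2021); arXiv:1810.05439.

\bibitem[HSt]{HSt} D.~Heard and V.~Stojanoska, \emph{$K$-theory, reality, and
duality}, J. K-Theory 14 (2014), 526--555; arXiv:1401.2581.

\bibitem[KLW]{KLW} N.~Kitchloo, V.~Lorman, and W.~S. Wilson, \emph{Multiplicative
structure on Real Johnson--Wilson theory}, arXiv:1701.00255.

\bibitem[MS]{MS} A.~Mathew and V.~Stojanoska, \emph{The Picard group of
topological modular forms via descent theory}, Geom. Topol. 20 (2016), 3133--3217.

\end{thebibliography}

\end{document}
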